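\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\title[The range of the renormalized volume]{The range of the renormalized volume enclosed by an area-minimizing hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the renormalized volume enclosed by an area-minimizing hypersurface in an asymptotically hyperbolic Einstein four-manifold is unbounded above and below under arbitrarily $C^{1,2/3}$-small perturbations of the boundary at infinity. In hyperbolic space it takes every real value. We also prove a bound in terms of a scale-invariant energy of the boundary, which shows that the exponent $2/3$ is optimal.
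\end{abstract}

\maketitle

\section{Introduction}

The renormalized volume of an asymptotically hyperbolic Einstein (AHE) manifold (\cite{hs98,g00}) and the renormalized area of a minimal submanifold (\cite{gw99}) are finite parts of divergent integrals, so nothing in their definitions limits their size. Nevertheless they often satisfy one-sided bounds that hold for all data at infinity. By Anderson's Gauss-Bonnet formula (\cite{and01}), the renormalized volume of an AHE four-manifold $X$ is at most $\frac{4\pi^2}{3}\chi(X)$. By a formula of Alexakis and Mazzeo (\cite{am10}), the renormalized area of a minimal surface $Y$ in a convex cocompact hyperbolic three-manifold is at most $-2\pi\chi(Y)$. In hyperbolic space it is maximized by the totally geodesic plane (\cite{ber22}, see also \cite{gnt26}).

This paper concerns the corresponding question for the volume \emph{enclosed} by a minimal hypersurface. Let $(X^4,g_+)$ be AHE, with conformal infinity $(M^3,[h])$. Let $X^+$ be a region bounded by a minimal hypersurface $Y$ that meets $M$ in a closed surface $\Sigma$. Volume expansions of regions were studied in \cite{gw19}. Gursky, McKeown and Tyrrell (\cite[Theorem 1.1]{gmt21}) proved a Gauss-Bonnet formula for the constant term $V(X^+)$ in the expansion of $\vol_{g_+}(X^+\cap\{r>\varepsilon\})$, where $r$ is a geodesic defining function. After an application of the Gauss equation, it reads
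\begin{equation}
\label{gb}
\begin{split}
3V(X^+)={}&\pi^2\big(4\chi(X^+)-\chi(\Sigma)\big)-\frac18\int_{X^+}|W|^2\,dv_{g_+}\\
&-\int_Y\big(2\det L+\langle L,W(\cdot,\mu,\cdot,\mu)\rangle\big)\,dv_Y.
\end{split}
\end{equation}
Here $W$ is the Weyl tensor, $\mu$ is the inward unit normal, and $L=-\nabla\mu$ is the shape operator. For a half-space in $\mathbb{H}^4$ the value is $2\pi^2/3$.

Formula (\ref{gb}) is proved for hypersurfaces that have the expansion of \cite{gw99} at infinity. In $\mathbb{H}^4$ this includes every area-minimizing hypersurface with smooth boundary (\cite{hl87,lin89,ton96,hj23}). In a general AHE manifold we do not discuss that expansion, and take (\ref{gb}) as the definition of $V$. We will prove that the integrals converge.

The term $\det L$ has no sign, so (\ref{gb}) leaves open whether $V$ is bounded on either side once the topology is fixed, and in particular whether it is positive. We show that there is no such bound, in any AHE four-manifold and near any surface. For a small function $\varphi$ on $\Sigma$, write $\Sigma_\varphi$ for its normal graph. A \emph{minimizing region for $\varphi$} is a region bounded by an area-minimizing hypersurface asymptotic to $\Sigma_\varphi$; see section \ref{notsec}.

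\begin{theorem}
\label{mainthm}
Let $(X^4,g_+)$ be an AHE manifold, and let $\Sigma\neq\emptyset$ be a smooth closed surface bounding a domain in its conformal infinity. For all $\varepsilon,N>0$ there are $\varphi_+,\varphi_-\in C^\infty(\Sigma)$ with $\|\varphi_\pm\|_{C^{1,2/3}}<\varepsilon$ such that every minimizing region for $\varphi_+$ has $V>N$, and every minimizing region for $\varphi_-$ has $V<-N$.
\end{theorem}

In hyperbolic space this determines the range of $V$.

\begin{corollary}
\label{rangecor}
Let $\Sigma$ be a round sphere at infinity in $\mathbb{H}^4$. For every $\varepsilon>0$ and every real number $c$, there is $\varphi\in C^\infty(\Sigma)$ with $\|\varphi\|_{C^{1,2/3}}<\varepsilon$ whose minimizing region is unique and has renormalized volume $c$.
\end{corollary}

Our second theorem identifies a quantity that does control $V$. Embed $\Sigma$ isometrically in a Euclidean space, so that gradients at different points can be subtracted, and set
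\begin{equation*}
\E(\varphi)=\int_\Sigma\int_\Sigma\frac{|\nabla\varphi(x)-\nabla\varphi(y)|^3}{d(x,y)^4}\,dx\,dy.
\end{equation*}

\begin{theorem}
\label{boundthm}
Let $X$ and $\Sigma$ be as in Theorem \ref{mainthm}. There are $\delta,C>0$ such that, if $\varphi$ is smooth and $\|\varphi\|_{C^1}\le\delta$, then every minimizing region for $\varphi$ satisfies
\begin{equation*}
|V(X^+)|\le C\big(1+\E(\varphi)\big).
\end{equation*}
In particular, $|V(X^+)|\le C_\alpha(1+\|\varphi\|^3_{C^{1,\alpha}})$ for each $\alpha\in(2/3,1]$. The linear dependence on $\E$ cannot be replaced by a sublinear one.
\end{theorem}

The closest analogue we know is Bishop's characterization of the curves that bound minimal surfaces of finite renormalized area (\cite{bis25}), in which the relevant energy is quadratic.

In the AdS/CFT correspondence, $Y$ is the Ryu-Takayanagi surface of the entangling surface $\Sigma$, and $V$ is the universal part of the subregion complexity proposed in \cite{ali15}. The enclosed volume has been computed for balls and strips (\cite{ali15,bc16}), and its divergences have been analyzed for smooth and for singular entangling surfaces (\cite{cmr17,bms17}). For the volume of an entire slice there are comparison and positivity theorems (\cite{brc14,ef22}). Corollary \ref{rangecor} shows that the universal term of a subregion has no lower bound, even in the vacuum, and that the round ball is not a local extremum of it in $C^{1,2/3}$. Our surfaces oscillate rapidly. We do not determine the range of $V$ on convex surfaces, and we do not classify its critical points.

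To prove Theorem \ref{mainthm}, we add to a given surface a hexagonal ripple of wavelength $k^{-1}$ and height $k^{-5/3}$. As $k\to\infty$ the minimizers converge in the interior, but a definite amount of $\int\det L$ escapes to infinity. We compute this amount and then repeat the construction at finer scales. Using resonant triples of frequencies at lacunary scales to make a cubic integral accumulate is a device familiar from Onsager's conjecture (\cite{eyi94}).

Section \ref{notsec} fixes notation, and section \ref{estsec} proves uniform estimates near infinity. Theorem \ref{mainthm} and its corollary are proved in section \ref{oscsec}, and Theorem \ref{boundthm} in section \ref{boundsec}. The appendix contains the computation of a sign.

\section{Setting and Notation}
\label{notsec}

Throughout, $X$ is a compact four-manifold with boundary $M$ and interior $\mathring{X}$. The metric $g_+$ is conformally compact, has smooth conformal infinity, and satisfies $\ric(g_+)=-3g_+$. We fix a metric $h$ in the conformal infinity, and let $r$ be its geodesic defining function. Near $M$,
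\begin{equation*}
\bar g=r^2g_+=dr^2+h_r,\qquad h_0=h,
\end{equation*}
and we may assume that $\bar g$ is smooth up to $M$ (\cite{cdls05}). Its connection is $\bar\nabla$. By conformal invariance, $|W|_{g_+}=O(r^2)$ and $\int_X|W|^2dv_{g_+}<\infty$.

Let $\Sigma=\partial M^+$, and let $w$ be the signed $h$-distance to $\Sigma$, negative in $M^+$. Points of $M$ near $\Sigma$ are written $(x,w)$, with $x\in\Sigma$ and $|w|<w_0$, and points of $X$ near $\Sigma$ are written $(x,w,r)$. For small $\varphi\in C^\infty(\Sigma)$, the surface $\Sigma_\varphi=\{w=\varphi(x)\}$ divides $M$ into open sets $M^+_\varphi$ and $M^-_\varphi$, with $w<\varphi$ in the first. We use the norm $\|\varphi\|_{C^1}=\sup|\varphi|+\sup|d\varphi|$, and we read $C^{1,0}$ as $C^1$ and $C^{1,1}$ as $C^2$.

A \emph{minimizing region for $\varphi$} is an open set $X^+\subset\mathring X$ with the following two properties. First, it minimizes $g_+$-perimeter under compactly supported changes. Second, it contains all interior points sufficiently near each point of $M_\varphi^+$, and none sufficiently near each point of $M_\varphi^-$. We always take the representative whose boundary $Y$ in $\mathring X$ is the support of the perimeter measure. Such regions are obtained by the exhaustion argument of \cite{and82}, with the barriers of Lemma \ref{crudelem} below. They need not be unique.

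We use three standard facts about perimeter minimizers in dimension four (\cite{giu84,sim83}).
\begin{enumerate}
\item The boundary $Y$ is a smooth embedded minimal hypersurface.
\item Every sequence of minimizers has a subsequence converging to a minimizer, and the boundaries converge smoothly, with multiplicity one, on compact sets.
\item Suppose that, in a coordinate box, a minimizer contains everything below a sufficiently thin slab and nothing above it. Then in a smaller box its boundary is a single graph with small $C^3$ norm. The required thinness is uniform for metrics in a $C^\infty$-compact family.
\end{enumerate}

Unless we say otherwise, constants $C$ depend only on $g_+$, $h$ and $\Sigma$.

\section{Estimates Near Infinity}
\label{estsec}

In this section $X^+$ is a minimizing region for $\varphi$, and $\|\varphi\|_{C^1}\le\delta$. The number $\delta>0$ will be decreased finitely many times.

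All our barriers come from one identity. Let $q$ be a smooth function whose restriction to $Y$ has a critical point $p$ near $M$. Since $Y$ is minimal, the conformal change formula for the Hessian gives
\begin{equation}
\label{lap}
r^{-2}\Delta_Yq=\tr_{T_pY}\bar\nabla^2q-\frac3r\,\partial_rq\qquad\text{at }p,
\end{equation}
with the trace taken with respect to $\bar g$. At a local minimum of $q|_Y$ this quantity is nonnegative.

\begin{lemma}
\label{crudelem}
There is $R>0$ such that, for $\delta\le R/2$, each point $(y,r)\in Y$ with $r\le R/4$ satisfies
\begin{equation*}
d_h(y,\Sigma_\varphi)\le\sqrt2\,r\qquad\text{and}\qquad|w(y)|\le\delta+2r^2/R.
\end{equation*}
\end{lemma}

\begin{proof}
For $y_0\in M$ let $q=d_h(\cdot,y_0)^2+2r^2$. On $\{q\le R^2\}$ we have $\bar\nabla^2q=2h+4dr^2+O(R)$. The trace of this form on any three-plane is at most $8+O(R)$, whereas $3r^{-1}\partial_rq=12$. Fix $R<w_0/2$ so small that (\ref{lap}) is negative on this set for every $y_0$. Then $q|_Y$ has no local minimum there. Since $\overline Y\subset Y\cup\Sigma_\varphi$ is compact, it follows that
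\begin{equation*}
q\ge\min\{R,d_h(y_0,\Sigma_\varphi)\}^2\qquad\text{on }Y\text{ near }M.
\end{equation*}

Taking $y_0=y$ gives the first inequality, and hence $y=(x,w)$ with $|w|\le R$. Now take $y_0=(x,\pm(R+\delta))$, with the sign of $w$. We obtain $(R+\delta-|w|)^2+2r^2\ge R^2$, which implies the second inequality.
\end{proof}

Given $x_0\in\Sigma$, we let $x$ denote normal coordinates on $\Sigma$ centered at $x_0$, and put $\rho^2=|x|^2+2r^2$. Let $\rho_0$ be small and $\Lambda_0$ large; both are fixed in the next proof. Call a triple $(\ell,a,\Lambda)$ \emph{admissible at $x_0$} if $\ell$ is an affine function of $x$ with $|\ell(0)|+|d\ell|\le2\delta$, if $a\ge0$ and $\Lambda\ge\Lambda_0$, and if
\begin{equation*}
|\varphi-\ell|\le a+\Lambda|x|^2\qquad\text{for }|x|\le\rho_0.
\end{equation*}

For example, let $\ell$ be the first Taylor polynomial of $\varphi$. For $0\le\alpha\le1$ and $s>0$ we have $|x|^{1+\alpha}\le s^{1+\alpha}+s^{\alpha-1}|x|^2$. Hence we get an admissible triple by taking
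\begin{equation}
\label{taylor}
a=C\|\varphi\|_{C^{1,\alpha}}s^{1+\alpha},\qquad\Lambda=\Lambda_0+C\|\varphi\|_{C^{1,\alpha}}s^{\alpha-1}.
\end{equation}

\begin{proposition}
\label{estprop}
The constants $\rho_0,\Lambda_0,\delta$ and a number $r_0>0$ can be chosen so that $Y\cap\{r\le r_0\}$ is a graph $w=u(x,r)$ over $\Sigma\times(0,r_0]$, with $|du|\le1$, and so that the following holds. If $(\ell,a,\Lambda)$ is admissible at $x_0$, then
\begin{align}
|w-\ell|&\le a+\Lambda\rho^2&&\text{on }Y\cap\{\rho\le\rho_0\},\label{height}\\
|L|(x_0,r)&\le C(a/r+\Lambda r)&&\text{for }r\le r_0.\label{curv}
\end{align}
In particular, for $0\le\alpha\le1$ and $r\le r_0$,
\begin{equation}
\label{holder}
|L|\le C\big(r+\|\varphi\|_{C^{1,\alpha}}r^\alpha\big).
\end{equation}
\end{proposition}

\begin{proof}
Take $\delta\le\rho_0^2$. By Lemma \ref{crudelem}, along $Y\cap\{\rho\le\rho_0\}$ the coefficients of $\bar g$ in the coordinates $(x,w,r)$ are Euclidean up to $O(\rho_0)$. The Christoffel symbols are bounded. For $q=\ell+a+\Lambda\rho^2-w$, the right side of (\ref{lap}) is therefore at most
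\begin{equation*}
(8+C\rho_0)\Lambda+C-12\Lambda.
\end{equation*}
Choose $\rho_0$ and $\Lambda_0\ge3+1/R$ so that this is negative whenever $\Lambda\ge\Lambda_0$. On $\Sigma_\varphi$ we have $q\ge0$ by admissibility. On $Y\cap\{\rho=\rho_0\}$ we have $q\ge\Lambda\rho_0^2-3\delta-\rho_0^2/R\ge0$. Thus $q\ge0$ on $Y\cap\{\rho\le\rho_0\}$. The same argument with $w-\ell$ in place of $\ell-w$ completes the proof of (\ref{height}).

Now use (\ref{height}) and (\ref{taylor}) with $\alpha=0$. Taking $s=r$ at every center shows that $|w-\varphi(x)|\le C(\delta+r)r$ on $Y$ for small $r$. A point below this strip can be joined to $M^+_\varphi$, by decreasing $r$, without meeting $Y$. It therefore lies in $X^+$. Likewise, points above the strip lie outside $X^+$.

Next fix a small $s$, and use the coordinates $(\hat x,\hat w,\hat r)=(x,w-\ell,r)/s$ on the box where $|\hat x|<2$, $|\hat w|<1$ and $\frac14<\hat r<4$. The metrics $g_+$ in these coordinates lie in a $C^\infty$-compact family, and $Y$ lies in the slab $|\hat w|\le C(\delta+s)$. By fact (3) of section \ref{notsec}, if $\delta$ and $r_0$ are small and $s\le r_0$, then $Y$ is a single graph of small $C^3$ norm over $\{|\hat x|<1,\ \frac12<\hat r<2\}$. This gives the function $u$.

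The function $q=u-w$ vanishes on $Y$ and is positive in $X^+$. So (\ref{lap}) and the conformal change formula for $L$ give
\begin{gather}
a^{ij}\partial_i\partial_ju-\frac3r\,\partial_ru=f,\label{mse}\\
L=-\frac{1}{|dq|_{\bar g}}\Big(r\,\bar\nabla^2q|_{TY}-(\partial_ru)I\Big).\label{shape}
\end{gather}
Here $i,j$ refer to the coordinates $(x,r)$, the matrix $(a^{ij})$ is the inverse of $\bar g|_{TY}$, and $f$ is a smooth function of $(x,r,u,du)$. In (\ref{shape}) an index has been raised with $\bar g|_{TY}$.

For any admissible triple, the function $\hat u=(u-\ell)/s$ of $(\hat x,\hat r)$ satisfies (\ref{mse}) with right side $sf$. By the $C^3$ bound, $a^{ij}$ and $f$ are bounded in $C^1$ as functions of $(\hat x,\hat r)$. The interior Schauder estimate and (\ref{height}) then bound $\hat u$ in $C^{2,1/2}$ near $(0,1)$ by $C(a/s+\Lambda s)$. By (\ref{shape}),
\begin{equation*}
|L|\le C\big(r|\partial^2u|+|\partial_ru|+r\big),
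\end{equation*}
and (\ref{curv}) follows. Substituting (\ref{taylor}) with $s=r$ gives (\ref{holder}).
\end{proof}

On the graph, $dv_Y\le Cr^{-3}dx\,dr$. Thus (\ref{holder}) with $\alpha=1$ shows that the integrals in (\ref{gb}) converge absolutely.

\begin{lemma}
\label{cptlem}
The Euler characteristic of $X^+$, and the area and curvature of $Y\cap\{r\ge r_0\}$, are bounded independently of $\varphi$ and $X^+$.

Suppose that $\varphi_k\to\varphi$ in $C^1$, where all these functions are smooth and have $C^1$ norm at most $\delta$. Let $X_k^+$ be a minimizing region for $\varphi_k$. Then a subsequence converges, smoothly on compact subsets of $\mathring X$, to a minimizing region $X^+$ for $\varphi$. If $(\varphi_k)$ is bounded in $C^{1,2/3}$, then along any such subsequence
\begin{equation}
\label{rest}
V(X_k^+)+\frac23\int_{Y_k}\det L_k\,dv_{Y_k}\longrightarrow V(X^+)+\frac23\int_Y\det L\,dv_Y.
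\end{equation}
If $(\varphi_k)$ is bounded in $C^2$, then $V(X^+_k)\to V(X^+)$ along the subsequence.
\end{lemma}

\begin{proof}
By fact (2), any sequence of minimizing regions has a subsequence that converges smoothly on $\{r\ge r_0/2\}$. Each region is bounded by a graph in $\{r\le r_0\}$, so the regions in the subsequence are eventually homeomorphic to one another. This proves the first assertion.

In the situation of the second, Lemma \ref{crudelem} shows that the limit has the required behavior at $M$, and $\chi(X_k^+)=\chi(X^+)$ for large $k$. The integrals of $|W|^2$ converge by dominated convergence. So do those of $\langle L_k,W(\cdot,\mu,\cdot,\mu)\rangle$, since by (\ref{holder}) they are dominated near $M$ by $Cr^{2/3}r^2r^{-3}dx\,dr$. This gives (\ref{rest}). With a $C^2$ bound, $|\det L_k|\,dv_{Y_k}\le C\,dx\,dr$ near $M$, so the cubic terms converge as well.
\end{proof}

\section{Oscillating Boundaries}
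\label{oscsec}

We begin by describing the solution of the linearized problem. Let $D\subset\Sigma$ be a small disc with normal coordinates $z$. Choose unit vectors $\xi_1,\xi_2,\xi_3\in\mathbb{R}^2$ whose sum is zero, and regard them also as the one-forms $\xi_j\cdot dz$ on $D$. Let
\begin{equation*}
\mathbb{T}=\{\theta\in(\mathbb{R}/2\pi\mathbb{Z})^3:\theta_1+\theta_2+\theta_3=0\},
\end{equation*}
and write $\langle\,\cdot\,\rangle$ for the average over this torus. Put $F(t)=\frac12t^2K_2(t)$, where $K_2$ is the modified Bessel function. Then $F(0)=1$, $F$ decays exponentially, and $F''-3t^{-1}F'-F=0$.

Fix a smooth $\varphi$ with $\|\varphi\|_{C^1}<\delta$. Let $\gamma$ be the metric induced by $h$ on $\Sigma_\varphi$, and let $\sigma=|d(\varphi-w)|_h^{-1}$ along $\Sigma_\varphi$. We pull both back to $\Sigma$. For $x_0\in D$ and $\theta\in\mathbb{T}$, the function
\begin{equation*}
v_\theta(x,t)=\sum_{j=1}^3F(|\xi_j|_\gamma t)\cos\big(\xi_j(x)+\theta_j\big)
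\end{equation*}
on the flat half-space $(T_{x_0}\Sigma\times(0,\infty),\ \gamma+dt^2)$ solves
\begin{equation}
\label{lin}
\Delta_\gamma v+\partial_t^2v-\frac3t\,\partial_tv=0.
\end{equation}
Define
\begin{equation*}
S(x_0,\theta,t)=\Big(\nabla^2v_\theta-\frac{\partial_tv_\theta}{t}I\Big)(0,t),\qquad J(x_0)=\int_0^\infty\langle\det S(x_0,\cdot,t)\rangle\,dt.
\end{equation*}

In the appendix we show that $J$ depends continuously on the inner products $\gamma(\xi_i,\xi_j)$, and that it is positive when $\gamma=|dz|^2$. After shrinking $D$ and $\delta$, we therefore have a constant $c_0>0$, independent of $\varphi$, such that
\begin{equation}
\label{pos}
\sigma^3J\,dv_\gamma\ge c_0\,dz\qquad\text{on }D.
\end{equation}

For $\zeta\in C_c^\infty(D)$ and $k\ge1$, set
\begin{equation*}
\psi_k=k^{-5/3}\zeta\sum_{j=1}^3\cos(k\,\xi_j\cdot z).
\end{equation*}
Then
\begin{equation}
\label{psi}
\|\psi_k\|_{C^m}\le C\|\zeta\|_{C^2}\,k^{m-5/3}\qquad(m=0,1,2).
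\end{equation}
In particular, $\psi_k$ tends to zero in $C^1$ and is bounded in $C^{1,2/3}$.

\begin{proposition}
\label{defprop}
Let $X_k^+$ be minimizing regions for $\varphi+\psi_k$ that converge, along a sequence $k\to\infty$, to a minimizing region $X^+$ for $\varphi$. Then along this sequence
\begin{equation*}
V(X_k^+)\longrightarrow V(X^+)+\frac23\int_D\zeta^3\sigma^3J\,dv_\gamma.
\end{equation*}
\end{proposition}

\begin{proof}
In this proof, constants may depend on $\varphi$ and $\zeta$. Let $u_k$ be the graph function of $Y_k$. Given $x_0\in\Sigma$, let $\ell$ be the first Taylor polynomial of $\varphi$ there. The triple $(\ell,Ck^{-5/3},C)$ is admissible for $\varphi+\psi_k$. Applying Proposition \ref{estprop} to this triple, and also to the triple (\ref{taylor}) for $\varphi+\psi_k$ with $\alpha=1$, we find
\begin{align}
|u_k-\ell|&\le C(k^{-5/3}+\rho^2),&|L_k|&\le C(k^{-5/3}r^{-1}+r),\label{far}\\
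|u_k-\varphi-\psi_k|&\le Ck^{1/3}r^2,&|L_k|&\le Ck^{1/3}r.\label{near}
\end{align}

For $x_0\in D$, let $\theta^k(x_0)\in\mathbb{T}$ have components $k\,\xi_j\cdot z(x_0)$. Expressions with a factor of $\zeta$ are understood to vanish outside $D$.

\begin{claim}
\label{blowup}
For each $\tau\in(0,1)$,
\begin{equation*}
k^2\det L_k(x_0,t/k)+t^3(\zeta\sigma)^3(x_0)\det S\big(x_0,\theta^k(x_0),t\big)\longrightarrow0
\end{equation*}
uniformly for $x_0\in\Sigma$ and $\tau\le t\le\tau^{-1}$.
\end{claim}

\begin{proof}
By compactness it suffices to consider points $x_k\to x_0$ for which, if $x_0\in D$, also $\theta^k(x_k)\to\theta$. Use normal coordinates centered at $x_k$, with convergent frames. Let $\ell_k$ be the first Taylor polynomial of $\varphi$ at $x_k$, and put
\begin{equation*}
v_k(x,t)=k^{5/3}(u_k-\ell_k)(x/k,t/k).
\end{equation*}
Here $u_k=\varphi+\psi_k$ at $r=0$. By (\ref{far}) and (\ref{near}),
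\begin{equation*}
|v_k|\le C+Ck^{-1/3}(|x|^2+t^2),\qquad|v_k(x,t)-v_k(x,0)|\le Ct^2.
\end{equation*}
The boundary values $v_k(\cdot,0)$ converge locally uniformly to $\zeta(x_0)v_\theta(\cdot,0)$.

By (\ref{mse}), $v_k$ satisfies
\begin{equation*}
a^{ij}\partial_i\partial_jv_k-\frac3t\,\partial_tv_k=k^{-1/3}f.
\end{equation*}
As in Proposition \ref{estprop}, it is therefore bounded in $C^{2,1/2}$ on compact subsets of $\{t>0\}$. On such sets $du_k-d\ell_k=O(k^{-2/3})$, so $(a^{ij})$ converges to the inverse of $\gamma+dt^2$. Consequently every subsequential limit $v$ is a bounded solution of (\ref{lin}), is continuous up to $t=0$, and has the same boundary values as $\zeta(x_0)v_\theta$.

The operator in (\ref{lin}) sends $|x|_\gamma^2+2t^2$ to $-4$. The maximum principle thus gives
\begin{equation*}
|v-\zeta(x_0)v_\theta|\le\eta\,(|x|^2_\gamma+2t^2)\qquad\text{for every }\eta>0.
\end{equation*}
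Hence $v_k\to\zeta(x_0)v_\theta$ in $C^2$ on compact subsets of $\{t>0\}$. In (\ref{shape}) the Christoffel symbols contribute $O(r)=O(k^{-1})$. It follows that
\begin{equation*}
k^{2/3}L_k(x_k,t/k)\longrightarrow-t\,\zeta(x_0)\sigma(x_0)\,S(x_0,\theta,t)
\end{equation*}
uniformly for $\tau\le t\le\tau^{-1}$. Taking determinants proves the claim.
\end{proof}

Fix $\tau\in(0,1)$ and $r_1\in(0,r_0)$. For large $k$ we divide the integral of $\det L_k$ into four parts.

On $\{r\le\tau/k\}$, (\ref{near}) bounds the integral of $|L_k|^3$ by $C\tau$. On $\{(\tau k)^{-1}\le r\le r_1\}$, (\ref{far}) bounds it by
\begin{equation*}
C\int_{1/(\tau k)}^{r_1}(k^{-5}r^{-6}+1)\,dr\le C(\tau^5+r_1).
\end{equation*}
On $\{r\ge r_1\}$, the integral of $\det L_k$ converges to the corresponding integral over $Y$.

On the remaining part, $t=kr$ lies in $[\tau,\tau^{-1}]$, and
\begin{equation*}
dv_{Y_k}=(1+o(1))\,k^2t^{-3}\,dt\,dv_\gamma.
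\end{equation*}
The function $\det S$ is a trigonometric polynomial on $\mathbb{T}$. Since $\xi_1$ and $\xi_2$ are linearly independent, each nontrivial character of $\mathbb{T}$, evaluated at $\theta^k$, has the form $e^{ik\xi\cdot z}$ with $\xi\ne0$. By Claim \ref{blowup} and the Riemann-Lebesgue lemma, the integral over this part converges to
\begin{equation*}
-\int_D\zeta^3\sigma^3\int_\tau^{1/\tau}\langle\det S\rangle\,dt\,dv_\gamma.
\end{equation*}

Letting $\tau,r_1\to0$, we conclude that
\begin{equation*}
\int_{Y_k}\det L_k\,dv_{Y_k}\longrightarrow\int_Y\det L\,dv_Y-\int_D\zeta^3\sigma^3J\,dv_\gamma.
\end{equation*}
The proposition now follows from (\ref{rest}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $m(\varphi)$ be the infimum of $V$ over all minimizing regions for $\varphi$. It is finite, by Lemma \ref{cptlem} applied to a constant sequence. Fix a nonzero $\zeta_0\in C_c^\infty(D)$ with $\zeta_0\ge0$, and take $\zeta=\eta\zeta_0$ with $\eta>0$.

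Suppose that $k_1,\dots,k_n\ge1$ satisfy $k_{i+1}\ge2k_i$. For every $d>0$, summing two geometric series gives
\begin{equation*}
\sum_i\min\{k_i^{-2/3},k_i^{1/3}d\}\le Cd^{2/3}.
\end{equation*}
By (\ref{psi}), the function $\varphi_n=\psi_{k_1}+\dots+\psi_{k_n}$ therefore has $C^{1,2/3}$ norm at most $C\eta$, with $C$ independent of $n$ and of the $k_i$. Fix $\eta$ so that $C\eta<\min\{\varepsilon,\delta\}$.

By Lemma \ref{cptlem}, Proposition \ref{defprop} and (\ref{pos}), there is $c_1>0$ such that
\begin{equation*}
\liminf_{k\to\infty}m(\varphi+\psi_k)\ge m(\varphi)+2c_1
\end{equation*}
for every smooth $\varphi$ with $\|\varphi\|_{C^1}<\delta$. The constant $c_1$ does not depend on $\varphi$. We may thus choose $k_1,k_2,\dots$ successively, each at least twice the previous one, so that $m(\varphi_n)\ge m(0)+nc_1$. For large $n$, the function $\varphi_+=\varphi_n$ has the required property. To construct $\varphi_-$, replace $\zeta$ by $-\zeta$ and the infimum by the supremum.
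\end{proof}

\begin{proof}[Proof of Corollary \ref{rangecor}]
Use the upper half-space model, with $\Sigma$ the unit sphere. When $\varphi$ is small in $C^1$, the surface $\Sigma_\varphi$ is a radial graph. Uniqueness for such boundaries is due to Hardt and Lin (\cite{hl87}), and we recall the argument.

Let $Y$ and $Y'$ bound minimizing regions for $\varphi$. Their closures are compact and avoid $0$ and $\infty$. If the dilate $\lambda\overline Y$ met $\overline{Y'}$ for some $\lambda>1$, there would be a largest such $\lambda$. Since $\lambda\Sigma_\varphi\cap\Sigma_\varphi=\emptyset$, the two hypersurfaces would then touch from one side at an interior point. By the strong maximum principle they would share a component. This is impossible, because $\mathbb{H}^4$ contains no closed minimal hypersurface and the ideal boundaries are disjoint. The case $\lambda<1$ is the same. Every ray from the origin meets both $Y$ and $Y'$, so $Y=Y'$.

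By uniqueness and Lemma \ref{cptlem}, $V$ is continuous along the segment joining the functions $\varphi_-$ and $\varphi_+$ of Theorem \ref{mainthm}. Take $N>|c|$ and apply the intermediate value theorem.
\end{proof}

\section{The Energy Bound}
\label{boundsec}

We now choose admissible triples using the mean oscillation of $d\varphi$. The relation between mean oscillation and fractional Sobolev norms is classical (see \cite{dor85}), and we include the short argument that is needed.

\begin{proof}[Proof of Theorem \ref{boundthm}]
By Lemma \ref{cptlem}, we need only estimate the last integral in (\ref{gb}) over $\{r\le r_0\}$. There, Young's inequality gives $|L||W|\le|L|^3+Cr^3$, and the integral of $r^3$ is bounded. It therefore suffices to show that
\begin{equation}
\label{goal}
\int_\Sigma\int_0^{r_0}|L|^3r^{-3}\,dr\,dx\le C\big(1+\E(\varphi)\big).
\end{equation}

In normal coordinates at $x_0$, let $B_s$ be the disc of radius $s$ and $\partial\varphi$ the coordinate gradient. Define
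\begin{equation*}
\beta(x_0,s)^3=s^{-4}\int_{B_s}\int_{B_s}|\partial\varphi(x)-\partial\varphi(y)|^3\,dx\,dy
\end{equation*}
for $s\le2\rho_0$, and let $\beta=0$ for larger $s$. Because $|d\varphi|\le\delta$, the integrand is at most $C|\nabla\varphi(x)-\nabla\varphi(y)|^3+Cd(x,y)^3$. A given pair $x,y$ contributes only when $s\ge d(x,y)/2$, and then only for $x_0$ in a set of area at most $Cs^2$. Fubini's theorem gives
\begin{equation}
\label{beta}
\int_\Sigma\int_0^\infty\beta^3s^{-3}\,ds\,dx_0\le C\big(1+\E(\varphi)\big).
\end{equation}

Let $\ell_s$ be the affine function whose value at $0$ is $\varphi(0)$ and whose gradient is the mean of $\partial\varphi$ over $B_s$. Since $3>2$, Morrey's inequality gives $|\varphi-\ell_s|\le Cs\beta(x_0,s)$ on $B_s$. Also $|d\ell_s-d\ell_{s/2}|\le C\beta(x_0,s)$. Fix $r\le r_0$, and put
\begin{equation*}
b(x_0,r)=\sum_{i\ge0}2^{-i}\beta(x_0,2^ir).
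\end{equation*}
Whenever $2^jr\le2\rho_0$, we have on $B_{2^jr}$
\begin{equation*}
|\varphi-\ell_r|\le C2^jr\sum_{i\le j}\beta(x_0,2^ir)\le C4^jr\,b(x_0,r).
\end{equation*}
Thus $(\ell_r,\ Crb,\ \Lambda_0+Cb/r)$ is admissible, and (\ref{curv}) yields $|L|\le C(r+b)$.

In $L^3(r^{-3}dr\,dx_0)$, the norm of $\beta(x_0,2^ir)$ is $2^{2i/3}$ times that of $\beta$. Hence the norm of $b$ is at most $\sum_i2^{-i/3}$ times that of $\beta$, and (\ref{goal}) follows from (\ref{beta}). The H\"older bound holds because $d(x,y)^{3\alpha-4}$ is integrable on $\Sigma\times\Sigma$ when $\alpha>2/3$.

Finally, take $\varphi=0$ and $\zeta=\eta\zeta_0$ in Proposition \ref{defprop}, now with $\eta$ large. By (\ref{psi}),
\begin{equation*}
\E(\psi_k)\le C\eta^3\int_0^\infty\min\{k^{-2},ks^3\}\,s^{-3}\,ds\le C\eta^3
\end{equation*}
for all $k$. On the other hand, for large $k$ we have $\|\psi_k\|_{C^1}\le\delta$, and every minimizing region for $\psi_k$ has $V\ge c\eta^3-C$, with $c>0$ independent of $\eta$. So no sublinear bound holds.
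\end{proof}

\section{Appendix}

Here we verify the two properties of $J$ used in (\ref{pos}). Put
\begin{equation*}
P=\tfrac12tK_1(t),\qquad Q=\tfrac12t^2K_0(t).
\end{equation*}
Both are positive and bounded on $(0,\infty)$, and both decay exponentially. The Bessel recurrences give
\begin{equation*}
F=Q+2P,\qquad F'=-tP,\qquad F''=Q-P.
\end{equation*}

Suppose first that $|\xi_j|_\gamma=1$, and let $e=\partial_t$. Then the $j$th summand of $v_\theta$ contributes to $S$ the tracefree symmetric matrix
\begin{equation*}
S_j=\cos\theta_j\,A_j+\sin\theta_j\,B_j,
\end{equation*}
where, in the orthonormal frame $(\xi_j,\xi_j^\perp,e)$,
\begin{equation*}
A_j=\operatorname{diag}(-P-Q,\ P,\ Q),\qquad B_j=tP\,(\xi_j\otimes e+e\otimes\xi_j).
\end{equation*}
If instead $|\xi_j|_\gamma=\lambda$, we normalize $\xi_j$, replace $t$ by $\lambda t$, and multiply by $\lambda^2$. Dominated convergence shows that $J$ is finite and depends continuously on the inner products $\gamma(\xi_i,\xi_j)$.

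Now let $\gamma=|dz|^2$, so that $\xi_i\cdot\xi_j=-\frac12$ for $i\neq j$. Since $S$ is tracefree, $\det S=\frac13\tr S^3$. A product $S_iS_jS_l$ has average zero unless $i,j,l$ are distinct. Moreover, the trace of a product of three symmetric matrices does not depend on their order. Thus $\langle\det S\rangle=2\langle\tr S_1S_2S_3\rangle$. On $\mathbb{T}$ we have
\begin{equation*}
\langle\cos\theta_1\cos\theta_2\cos\theta_3\rangle=\tfrac14,\qquad\langle\cos\theta_1\sin\theta_2\sin\theta_3\rangle=-\tfrac14,
\end{equation*}
and products with an odd number of sines average to zero. By symmetry among the three indices,
\begin{equation*}
\langle\det S\rangle=\tfrac12\tr A_1A_2A_3-\tfrac32\tr A_1B_2B_3.
\end{equation*}

On the horizontal plane, $A_j=-\frac12QI-\frac12FR_j$, where $R_j$ is the reflection fixing $\xi_j$. We have $\tr R_j=\tr R_1R_2R_3=0$, and $\tr R_iR_j=-1$ for $i\ne j$. Including the contribution $Q^3$ of the direction $e$, we get
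\begin{equation*}
\tr A_1A_2A_3=\tfrac34Q^3+\tfrac38QF^2.
\end{equation*}
Next, $B_2B_3=t^2P^2(\xi_2\otimes\xi_3-\frac12e\otimes e)$, and horizontally $A_1=PI-F\,\xi_1\otimes\xi_1$. Hence
\begin{equation*}
\tr A_1B_2B_3=t^2P^2\big({-\tfrac12P-\tfrac14F-\tfrac12Q}\big)=-t^2P^2\big(P+\tfrac34Q\big).
\end{equation*}
Altogether,
\begin{equation*}
\langle\det S\rangle=\tfrac38Q^3+\tfrac3{16}QF^2+\tfrac32t^2P^2\big(P+\tfrac34Q\big).
\end{equation*}
Each term is positive for $t>0$, and so $J>0$.

\end{document}
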